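# Uniform central limit theorems for dependent random fields with finite variance, with applications to scan statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scanning an image for an anomaly of unknown shape leads to partial sums indexed by large classes of sets. For independent noise, Bass and, independently, Alexander and Pyke showed that such sums obey a uniform central limit theorem if the variance and the bracketing entropy integral are finite. For dependent noise, the known results for large classes require higher moments. We prove the theorem under the original moment and entropy conditions for two families of random fields in arbitrary dimension. The first consists of functions of i.i.d. fields with finite influence and includes all fields with summable $L^2$ physical dependence coefficients. The second consists of monotone fields with summable covariances, such as the plus phase of the Ising model away from criticality. For arbitrary associated fields with summable covariances we cover the planar convex sets and the sets with sufficiently smooth boundary. The proofs chain recentered local suprema along nested brackets and use no truncation.

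## 1 Introduction

Uniform central limit theorems for partial sums indexed by large classes of sets go back to Pyke (1983). For i.i.d. summands, Bass (1985) and Alexander and Pyke (1986) showed that a finite variance suffices whenever the square root of the bracketing entropy is integrable. Ossiander (1987) proved the counterpart for empirical processes. Brackets cannot be replaced by balls in this theorem (see El Machkouri and Ouchti (2006)).

Under dependence, more has been assumed. For mixing fields, Goldie and Greenwood (1986) and Chen (1991) use moments of order above two, and Dedecker (2001) uses bounded variables or fourth moments. For functions of i.i.d. fields, the standard result is due to El Machkouri, Volný and Wu (2013); see also Biermé and Durieu (2014). It requires moments of order above $2(V-1)$ for a Vapnik–Chervonenkis class of index $V$, and exponential moments for larger classes. The same restriction appears in the recent work of Briceño, Kosloff and Paviato (2026, Remark 3.8). For orthants, a finite variance is known to suffice (see Volný and Wang (2014)). For associated fields, the invariance principles of Newman and Wright (1981, 1982), Burton and Kim (1988) and Bulinski and Keane (1996) concern rectangles.

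This leaves open whether the theorem of Bass, Alexander and Pyke holds, with its moment and entropy conditions unchanged, under the dependence conditions that give the ordinary central limit theorem. We answer this question affirmatively for the physical dependence condition of Wu (2005), and for the finite susceptibility condition of Newman (1980) in monotone fields.

Our starting point is the tightness proof of Kirch, Klein and Meyer (2023) for scan statistics in $M$-dependent fields of dimension $p$. They observe that windows anchored in one dyadic cube differ only inside a thin fattening of the boundary, and they telescope over these nested gaps. A union bound over all cubes then costs them moments of order above $2p$. We keep the nested gaps but apply them to the *local supremum*, whose fluctuation around its mean is caused only by the noise in the gap. This lets us follow a single branch of the chain, namely the one with the largest expected supremum.

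Several other ingredients are borrowed. Concentration of local suprema is used for Gaussian processes by Talagrand (1992). The exponential bound for conditionally symmetric martingales is as in de la Peña (1999), and lexicographic martingales built by resampling are as in Penrose (2001). Newman and Wright (1981) already exploit the monotonicity of a sum minus a maximum of partial sums.

### 1.1 Outline

Section 1.2 fixes the model, and Section 1.3 gives examples. Section 2.1 contains the maximal inequality and the uniform central limit theorem, which Section 2.2 applies to a scan statistic. Section 3 treats associated fields that need not be monotone. The theorems are proved in Appendix A, using auxiliary results from Appendices B–D.

### 1.2 Statistical model

Let $p,T\in\mathbb N$ and consider observations
$$Y_{k,T}=\mu_{k,T}+\epsilon_k,\qquad k\in\{1,\dots,T\}^p,$$
where $(\epsilon_k)_{k\in\mathbb Z^p}$ is strictly stationary, centered and square integrable. Write $\sigma^2=\sum_k\operatorname{Cov}(\epsilon_0,\epsilon_k)$ for the long-run variance.

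Let $\lambda$ be Lebesgue measure and $\|\cdot\|$ the norm of $L^2=L^2([0,1]^p)$. Functions are extended by zero outside the cube, and sets are identified with their indicators. With the pixels $C_k=\prod_{i}((k_i-1)/T,k_i/T]$, put
$$b_k(f)=T^{p/2}\int_{C_k}f\,d\lambda,\qquad Z_T(f)=\sum_k b_k(f)\epsilon_k .$$
If $A$ is a union of pixels, then $Z_T(A)=T^{-p/2}\sum_{k/T\in A}\epsilon_k$. The Cauchy–Schwarz inequality gives
$$b_k(f)^2\le\int_{C_k}f^2\,d\lambda,\qquad \sum_k b_k(f)^2\le\|f\|^2. \tag{1.1}$$

**Assumption 1.1.** There are an i.i.d. field $(U_j)_{j\in\mathbb Z^p}$ and a measurable $h$ with $\epsilon_k=h((U_{k+j})_j)$. Let $(U'_j)$ be an independent copy, and let $\epsilon_k^{(j)}$ arise from $\epsilon_k$ on replacing $U_j$ by $U_j'$. With the lexicographic order $\preceq$, put
$$\mathcal G_j=\sigma(U_i,U_i':i\preceq j),\qquad I_{j,k}=\mathbb E\big[|\epsilon_k-\epsilon_k^{(j)}|\,\big|\,\mathcal G_j\big].$$
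The field has *finite influence*, that is,
$$\Lambda^2:=\mathbb E\Big(\sum_k I_{0,k}\Big)^2<\infty .$$

**Assumption 1.2.** The field is *associated*: any two square integrable, coordinatewise nondecreasing functions of finitely many $\epsilon_k$ have nonnegative covariance. Moreover, $\sigma^2<\infty$.

We call a field *monotone* if it has the law of $(h_k(U_1,U_2,\dots))_k$, where the $U_i$ are independent real random variables and the $h_k$ are measurable and coordinatewise nondecreasing. This representation need not be shift invariant. For a monotone field satisfying Assumption 1.2 we set $\Lambda^2=2\sigma^2$, which is consistent with the following lemma.

**Lemma 1.1.** *Let $\epsilon_k=h((U_{k+j})_j)$ with i.i.d. $U_j$.*

*(a) It holds that $\Lambda\le\Delta_2:=\sum_k(\mathbb E|\epsilon_k-\epsilon_k^{(0)}|^2)^{1/2}$.*

*(b) If the $U_j$ are real and $h$ is nondecreasing, then $\Lambda^2=2\sigma^2\in[0,\infty]$.*

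The condition $\Delta_2<\infty$ is the one under which El Machkouri, Volný and Wu (2013) prove the ordinary central limit theorem.

### 1.3 Motivating examples

*Overlapping grains.* Let $R_j$ be i.i.d. radii, and let $\epsilon_k$ be the centered number of sites $j$ with $\|k-j\|_\infty<R_j$. Assumption 1.1 holds exactly if $\mathbb ER_0^{2p}<\infty$. Suppose that $P(R_0>x)\asymp x^{-2p}(\log x)^{-2}$. Then $\Lambda<\infty$, although $\Delta_2=\infty$. A single grain centered in the image covers all of it with probability of order $T^{-p}(\log T)^{-2}$, so $\mathbb E|Z_T(1)|^r$ is unbounded for every $r>2$. Chaining based on higher moments is therefore unavailable.

*Percolation.* Let $\epsilon_k$ be the centered indicator that $k$ belongs to the infinite cluster of supercritical Bernoulli percolation. This is a nondecreasing function of the edge variables. Its covariances are summable because the radius of a finite cluster has exponential tails (Grimmett (1999), Section 8.4).

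*The Ising model.* Consider the centered spins in the plus state of the nearest-neighbor ferromagnet. Sampling the spins one at a time from their conditional laws gives a monotone representation, by the FKG lattice condition (Grimmett (2006), Section 2.2). The covariances are summable at every non-critical temperature (Aizenman, Barsky and Fernández (1987); Duminil-Copin, Goswami and Raoufi (2020)).

## 2 Asymptotic results

We first state the general theory and then derive the null asymptotics and the power of a scan statistic.

### 2.1 Universal asymptotic theory for sums over large classes

For $l\le u$ in $L^2$, the *bracket* $[l,u]$ consists of all $f$ with $l\le f\le u$ almost everywhere. Its *size* is $\|u-l\|$. Let $N(\delta,\mathcal F)$ be the least number of brackets of size at most $\delta$ that cover $\mathcal F\subset L^2$.

**Assumption 2.1.** $\int_0^1\sqrt{\log N(\delta,\mathcal F)}\,d\delta<\infty$.

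This is the condition of the independent case. It holds for the following classes.

- The shifts and rotations of a convex window, intersected with $[0,1]^p$. Fattening the boundary shows that $N(\delta,\mathcal F)$ is polynomial in $1/\delta$.
- The class $\mathcal K$ of convex subsets of $[0,1]^2$.
- For $p\ge2$ and $\alpha>p-1$, the class $\mathcal A_\alpha$ of subgraphs $A_\varphi=\{(x,y)\in[0,1]^{p-1}\times[0,1]:y\le\varphi(x)\}$ with $\varphi\in\mathcal H$.

Here $\alpha=s+\gamma$ with $s\in\mathbb N$ and $0<\gamma\le1$. The class $\mathcal H$ consists of the functions whose derivatives up to order $s$ are bounded by a fixed $L$ and whose derivatives of order $s$ are $\gamma$-Hölder with constant $L$. By van der Vaart and Wellner (1996), Corollaries 2.7.9 and 2.7.3,
$$\log N(\delta,\mathcal K)=O(\delta^{-1}),\qquad \log N(\delta,\mathcal A_\alpha)=O(\delta^{-2(p-1)/\alpha}). \tag{2.1}$$

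**Theorem 2.1.** *Let the field satisfy Assumption 1.1, or let it be monotone and satisfy Assumption 1.2. If $\mathcal F$ lies in a bracket of size $\delta$, then for every $T$*
$$\mathbb E\sup_{f,f'\in\mathcal F}|Z_T(f)-Z_T(f')|\le12\,\Lambda\int_0^{\delta/2}\sqrt{\log N(x,\mathcal F)}\,dx .$$

Let $W$ be the centered Gaussian process with $\operatorname{Cov}(W(f),W(f'))=\int ff'\,d\lambda$. We say that *the uniform CLT holds on $\mathcal F$* if $Z_T$ converges weakly in $\ell^\infty(\mathcal F)$ to a tight version of $\sigma W$. The following is our main result.

**Theorem 2.2.** *Let the field satisfy Assumption 1.1, or let it be monotone and satisfy Assumption 1.2. Then the uniform CLT holds on every class $\mathcal F$ that satisfies Assumption 2.1.*

In particular, $\Delta_2<\infty$ suffices, and all examples of Section 1.3 are covered.

**Remark 2.1.** The entropy conditions of El Machkouri, Volný and Wu (2013) involve balls, so they are not nested with ours in general. The standard classes can be compared directly. For orthants their Theorem 2 needs moments of order above $2p$. For $\mathcal K$ it needs $\mathbb E\exp(\theta|\epsilon_0|^\beta)<\infty$ for some $\beta>2$, which excludes even Gaussian marginals. In both cases the dependence coefficients must be summable in the corresponding norm. Theorem 2.2 needs only $\Delta_2<\infty$.

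**Remark 2.2.** A finite variance is necessary already for i.i.d. noise. For associated fields, $\sigma^2<\infty$ is equivalent to boundedness of $\operatorname{Var}Z_T(1)$. For convex sets in dimension $p\ge3$, and for $\mathcal A_\alpha$ with $\alpha<p-1$, the process $W$ is unbounded (Dudley (1973, 1979)).

### 2.2 Scan statistic for anomalies of unknown shape

Let $\mathcal A$ be a class of Borel subsets of $[0,1]^p$, for instance $\mathcal K$. We contrast each window with the whole image:
$$Q_T=\sup_{A\in\mathcal A}\Big|\sum_k b_k\big(1_A-\lambda(A)1_{[0,1]^p}\big)Y_{k,T}\Big|.$$

**Theorem 2.3.** *Let the field be as in Theorem 2.2, and let $\mathcal A$ satisfy Assumption 2.1.*

*(a) If $\mu_{k,T}=\mu_0$ for all $k$, then $Q_T$ converges in distribution to $\sigma\sup_{A\in\mathcal A}|W(A)-\lambda(A)W(1)|$.*

*(b) Let $\mu_{k,T}=\mu_0+\vartheta_T1\{k/T\in B\}$, where $B\in\mathcal A$, $0<\lambda(B)<1$ and $\lambda(\partial B)=0$. If $T^{p/2}|\vartheta_T|\to\infty$, then $Q_T\to\infty$ in probability.*

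## 3 Further results for associated random fields

Without a monotone representation, our chaining step costs $\log N$ in place of $\sqrt{\log N}$. The resulting entropy condition fails for $\mathcal K$, and for $\mathcal A_\alpha$ with $\alpha\le2(p-1)$. The self-similarity of these two classes makes up for the loss.

**Theorem 3.1.** *Under Assumption 1.2 alone, the uniform CLT holds*

*(a) on every class $\mathcal F$ with $\int_0^1\log N(\delta,\mathcal F)\,d\delta<\infty$;*

*(b) on $\mathcal K$, if $p=2$;*

*(c) on $\mathcal A_\alpha$, for all $p\ge2$ and $\alpha>p-1$.*

Part (a) includes the classes with polynomial bracketing numbers, such as orthants and moving windows.

## 4 Conclusions

The uniform central limit theorem of the independent case holds, with the same moment and entropy conditions, for fields of finite influence and for monotone fields with summable covariances. No rate of decay of the dependence is needed. This gives asymptotic thresholds for scans over infinite-dimensional families of windows.

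Two questions are not settled here. We do not know whether Assumption 2.1 suffices for every associated field with summable covariances. Our results also do not cover fields that are only assumed to be mixing.

# Appendix

## A Proofs

For a nonempty bounded class $\mathcal S\subset L^2$ put
$$m_T(\mathcal S)=\mathbb E\sup_{f\in\mathcal S}Z_T(f).$$
The supremum is a Lipschitz function of finitely many $\epsilon_k$, so it is measurable and square integrable. The functional $m_T$ is nonnegative, increasing in $\mathcal S$ and additive over sums of classes. It does not change when a fixed function is added to $\mathcal S$. If $\mathcal S$ lies in a bracket $[l,u]$ of size at most $\delta$, then
$$m_T(\mathcal S)\le\sum_kb_k(u-l)\,\mathbb E|\epsilon_k|\le T^{p/2}\,\mathbb E|\epsilon_0|\,\delta. \tag{A.1}$$
Each of our assumptions is preserved when $\epsilon$ is replaced by $-\epsilon$. For monotonicity, use $-U_i$ in place of $U_i$. Hence all bounds below also hold for $m_T^-(\mathcal S)=\mathbb E\sup_{f\in\mathcal S}(-Z_T(f))$.

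**Proof of Lemma 1.1.** Part (a) follows from the inequalities of Minkowski and Jensen.

For (b) we use the notation of Lemma B.1. All $e_0(\epsilon_k)$ have the sign of $U_0-U_0'$, and $|e_0(\epsilon_k)|=I_{0,k}$. By (B.1) and stationarity,
$$\Lambda^2=\sum_{k,l}\mathbb E\,e_0(\epsilon_k)e_0(\epsilon_l)=2\sum_{m}\sum_j\mathbb E\,d_j(\epsilon_0)d_j(\epsilon_m)=2\sigma^2,$$
where all terms are nonnegative. ∎

**Proof of Theorem 2.1.** The left side equals $m_T(\mathcal F)+m_T^-(\mathcal F)$. Apply Lemma B.4 to both terms and note that $8\sqrt2<12$. ∎

**Proof of Theorem 2.2.** We check the conditions of Lemma C.3. Condition (i) holds because
$$\delta\sqrt{\log N(\delta,\mathcal F)}\le\int_0^\delta\sqrt{\log N(x,\mathcal F)}\,dx\to0.$$
For (ii), cover $\mathcal F$ by finitely many brackets of size at most $\delta$. By Lemma B.4, each resulting piece $\mathcal S$ satisfies
$$m_T(\mathcal S),\ m_T^-(\mathcal S)\le4\sqrt2\,\Lambda\int_0^{\delta/2}\sqrt{\log N(x,\mathcal F)}\,dx .$$
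This bound does not depend on $T$ and tends to zero with $\delta$. ∎

**Proof of Theorem 2.3.** (a) Since $\sum_kb_k(f)=T^{p/2}\int f\,d\lambda$, the constant $\mu_0$ cancels. Apply Theorem 2.2 to $\mathcal A\cup\{[0,1]^p\}$ and use the continuous mapping theorem.

(b) Let $f=1_B-\lambda(B)1_{[0,1]^p}$, and let $B_T$ be the union of the pixels $C_k\subset[0,1]^p$ with $k/T\in B$. The term $A=B$ in $Q_T$ equals
$$\Big|Z_T(f)+\vartheta_TT^{p/2}\int_{B_T}f\,d\lambda\Big|.$$
We have $Z_T(f)=O_P(1)$. Since $\lambda(\partial B)=0$, we also have $\lambda(B_T\triangle B)\to0$, so the integral tends to $\lambda(B)(1-\lambda(B))>0$. ∎

**Proof of Theorem 3.1.** Part (a) follows as Theorem 2.2 does, using Lemma B.4 with $\psi(N)=\sigma\log_2N$. In (b) and (c), condition (i) of Lemma C.3 follows from (2.1), so it remains to verify (ii).

(b) Boundaries of convex sets are null sets, so we may restrict attention to compact ones. For a Borel set $D\subset[0,1]^2$ let $\mathcal K_D=\{C\cap D:C\text{ compact and convex}\}$. Put
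$$\nu_T=\sup\big\{m_T(\mathcal K_D)/\lambda(P)^{1/2}:\ P\text{ a nondegenerate closed parallelogram},\ D\subset P\cap[0,1]^2\big\}.$$
By (A.1), $\nu_T$ is finite.

Fix $P$, $D$ and $\eta>0$. An affine map of $[0,1]^2$ onto $P$ transports Lemma D.1 to $P$. It yields $N_\eta$ sets $E_a$ and parallelograms $P_{a,i}$ with $\sum_i\lambda(P_{a,i})^{1/2}\le\eta\lambda(P)^{1/2}$. Let $\mathcal S_a$ consist of the sets $C\cap D$ with $(C\cap P)\triangle E_a\subset\bigcup_iP_{a,i}$. These classes cover $\mathcal K_D$, and we discard the empty ones.

Put $D_{a,i}=(D\cap P_{a,i})\setminus\bigcup_{i'<i}P_{a,i'}$. Every member of $\mathcal S_a$ satisfies
$$1_{C\cap D}=1_{(E_a\cap D)\setminus\bigcup_iP_{a,i}}+\sum_i1_{C\cap D_{a,i}} .$$
The first term does not depend on $C$. Hence
$$m_T(\mathcal S_a)\le\sum_im_T(\mathcal K_{D_{a,i}})\le\eta\,\nu_T\,\lambda(P)^{1/2}. \tag{A.2}$$
The class $\mathcal K_D$ lies in $[0,1_D]$. With $\eta=1/2$, Lemma B.3(b) therefore gives $\nu_T\le\nu_T/2+\sigma\log_2N_{1/2}$. Thus $\sup_T\nu_T<\infty$. Now (A.2), with $P=D=[0,1]^2$ and arbitrary $\eta$, gives (ii).

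(c) Put $\kappa=(p-1+\alpha)/2$, so that $\kappa>p-1$. For a dyadic cube $Q\subset[0,1]^{p-1}$ of side $w$ and $\varphi_0\in\mathcal H$, let
$$\mathcal S(Q,\varphi_0)=\big\{A_\varphi\cap(Q\times[0,1]):\ \varphi\in\mathcal H,\ \sup_Q|\varphi-\varphi_0|\le w^\alpha\big\}.$$
This class lies in a bracket of size at most $\sqrt2\,w^\kappa$. By (A.1), $\nu_T=\sup_{Q,\varphi_0}m_T(\mathcal S(Q,\varphi_0))/w^\kappa$ is finite.

Rescale $Q$ to the unit cube. The functions $w^{-\alpha}(\varphi-\varphi_0)$ are then bounded by one, and their derivatives of order $s$ are $\gamma$-Hölder with constant $2L$. Their Taylor remainders of order $s$ are uniformly bounded, hence so are their Taylor polynomials and all their derivatives up to order $s$. By the Arzelà–Ascoli theorem they can be split into $N_0$ parts of uniform diameter at most $2^{-\alpha}$, where $N_0$ depends only on $p,\alpha,L$.

Choose a member $\varphi_1$ of a given part. The corresponding subclass is contained in $\sum_{Q'}\mathcal S(Q',\varphi_1)$, where $Q'$ runs over the $2^{p-1}$ children of $Q$. Lemma B.3(b) now gives
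$$\nu_T\le2^{p-1-\kappa}\nu_T+\sqrt2\,\sigma\log_2N_0 ,$$
so $\sup_T\nu_T<\infty$.

Finally, split $\mathcal H$ into finitely many parts of uniform diameter at most $w^\alpha$. Summing over the $w^{-(p-1)}$ cubes of side $w$ bounds $m_T$ of each part by $\nu_Tw^{\kappa-(p-1)}$. Letting $w\to0$ gives (ii). ∎

## B Maximal inequalities

Let $U=(U_j)$ be independent random elements indexed by a countable, totally ordered set, and let $U'$ be an independent copy. Let $U^{(j)}$ arise from $U$ on replacing $U_j$ by $U_j'$, and let $\mathcal G_j=\sigma(U_i,U_i':i\preceq j)$. For square integrable $F=F(U)$ define
$$d_j(F)=\mathbb E[F\mid U_i,i\preceq j]-\mathbb E[F\mid U_i,i\prec j],$$
$$e_j(F)=\mathbb E[F(U)-F(U^{(j)})\mid\mathcal G_j],\qquad V(F)=\sum_je_j(F)^2 .$$

**Lemma B.1.** *It holds that $F-\mathbb EF=\sum_jd_j(F)$, with orthogonal terms and convergence in mean square, and*
$$\mathbb E[e_j(F)\mid U]=d_j(F),\qquad \mathbb E\,e_j(F)e_j(\tilde F)=2\,\mathbb E\,d_j(F)d_j(\tilde F). \tag{B.1}$$
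*Moreover, for square integrable $F_1,\dots,F_N$,*
$$\mathbb E\max_a(F_a-\mathbb EF_a)\le\Big(2\log N\cdot\mathbb E\max_aV(F_a)\Big)^{1/2}. \tag{B.2}$$

*Proof.* The $d_j$ are mutually orthogonal projections. The expansion telescopes if $F$ depends on finitely many coordinates, and it extends to all $F$ by density.

Write $\mathbb E[F\mid U_i,i\preceq j]=\phi(U_{\prec j},U_j)$. Then
$$e_j(F)=\phi(U_{\prec j},U_j)-\phi(U_{\prec j},U_j').$$
This proves (B.1). It also shows that $e_j(F)$ is symmetric given $(U_i,U_i')_{i\prec j}$. As $\cosh x\le\exp(x^2/2)$, successive conditioning gives, for every finite index set $J$ and $\beta>0$,
$$\mathbb E\exp\Big(\beta\sum_{j\in J}e_j(F_a)-\frac{\beta^2}2\sum_{j\in J}e_j(F_a)^2\Big)\le1 .$$
Sum this over $a$. Applying Jensen's inequality twice yields
$$\mathbb E\max_a\sum_{j\in J}d_j(F_a)\le\mathbb E\max_a\sum_{j\in J}e_j(F_a)\le\frac{\log N}\beta+\frac\beta2\,\mathbb E\max_aV(F_a).$$
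Let $J$ increase to the whole index set and optimize over $\beta$. ∎

The next lemma says that a local supremum feels only the noise in its gap.

**Lemma B.2.** *Let $\emptyset\ne\mathcal S\subset[l,u]$, and put $g=u-l$, $F=\sup_{f\in\mathcal S}Z_T(f-l)$ and $G=Z_T(g)$.*

*(a) Under Assumption 1.1, $V(F)\le V_T(g):=\sum_j\big(\sum_kb_k(g)I_{j,k}\big)^2$.*

*(b) Both $F$ and $G-F$ are nondecreasing functions of $(\epsilon_k)$. Under Assumption 1.2, $\mathbb E(F-\mathbb EF-t)_+\le\mathbb E(G-t)_+$ for all $t$.*

*(c) If the field is monotone, then $V(F)\le V(G)$.*

*Proof.* For $f\in\mathcal S$ we have $0\le b_k(f-l)\le b_k(g)$.

(a) It follows that $|F(U)-F(U^{(j)})|\le\sum_kb_k(g)|\epsilon_k-\epsilon_k^{(j)}|$. Now condition on $\mathcal G_j$.

(b) Both $F$ and $G-F=\inf_{f\in\mathcal S}Z_T(u-f)$ are extrema of linear forms with nonnegative coefficients. With $\bar F=F-\mathbb EF$, convexity gives
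$$(G-t)_+\ge(\bar F-t)_++1\{\bar F>t\}(G-\bar F).$$
The last term has expectation $\operatorname{Cov}(1\{\bar F>t\},G-F)\ge0$.

(c) By (b), $F$ and $G-F$ are nondecreasing in $U$. So $e_j(F)$ and $e_j(G)-e_j(F)$ both have the sign of the $\mathcal G_j$-measurable variable $U_j-U_j'$. Hence $|e_j(F)|\le|e_j(G)|$. ∎

Under Assumption 1.2 all covariances are nonnegative. From $|b_kb_l|\le(b_k^2+b_l^2)/2$ and (1.1) we get
$$\operatorname{Var}Z_T(f)\le\sigma^2\|f\|^2. \tag{B.3}$$

**Lemma B.3.** *Let $\mathcal S=\mathcal S_1\cup\dots\cup\mathcal S_N$, with nonempty $\mathcal S_a$, lie in a bracket of size at most $\delta$. Then*
$$m_T(\mathcal S)\le\max_am_T(\mathcal S_a)+\delta\,\psi(N),$$
*where*

*(a) $\psi(N)=\Lambda\sqrt{2\log N}$ for the fields of Theorem 2.2;*

*(b) $\psi(N)=\sigma\log_2N$ under Assumption 1.2 alone.*

*Proof.* Let $[l,u]$ be the bracket, let $g$ and $G$ be as in Lemma B.2, and put $F_a=\sup_{f\in\mathcal S_a}Z_T(f-l)$. Then $\mathbb EF_a=m_T(\mathcal S_a)$, and so
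$$m_T(\mathcal S)\le\max_am_T(\mathcal S_a)+\mathbb E\max_a(F_a-\mathbb EF_a).$$

(a) Under Assumption 1.1, all $V(F_a)$ are bounded by the same variable $V_T(g)$. Its mean is at most $\Lambda^2\delta^2$ by Lemma C.1(a). In the monotone case they are all bounded by $V(G)$, whose mean is $2\operatorname{Var}G\le\Lambda^2\delta^2$ by (B.1) and (B.3). In both cases (B.2) gives the claim.

(b) Let first $N=2$ and $H=F_1-F_2$. By Lemma B.2(b), $G+H$ and $G-H$ are nondecreasing. Their covariance $\operatorname{Var}G-\operatorname{Var}H$ is therefore nonnegative, and
$$\mathbb E\max_{a=1,2}(F_a-\mathbb EF_a)=\tfrac12\mathbb E|H-\mathbb EH|\le\tfrac12\sigma\delta .$$
For general $N$, merge the classes in pairs. All unions stay in $[l,u]$, and $\lceil\log_2N\rceil\le2\log_2N$ rounds suffice. ∎

**Lemma B.4.** *Let $\emptyset\ne\mathcal S\subset\mathcal F$ lie in a bracket of size at most $\delta$. With $\psi$ as in Lemma B.3,*
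$$m_T(\mathcal S)\le4\int_0^{\delta/2}\psi(N(x,\mathcal F))\,dx .$$

*Proof.* We may assume that all bracketing numbers are finite. Put $\delta_i=2^{-i}\delta$ and $\mathcal S^0=\mathcal S$.

Suppose that $\mathcal S^i\subset\mathcal F$ lies in a bracket of size at most $\delta_i$. Intersect it with $N(\delta_{i+1},\mathcal F)$ brackets of size at most $\delta_{i+1}$ that cover $\mathcal F$. Let $\mathcal S^{i+1}$ be a nonempty piece on which $m_T$ is largest. Lemma B.3 gives
$$m_T(\mathcal S^i)\le m_T(\mathcal S^{i+1})+\delta_i\psi(N(\delta_{i+1},\mathcal F))\le m_T(\mathcal S^{i+1})+4\int_{\delta_{i+2}}^{\delta_{i+1}}\psi(N(x,\mathcal F))\,dx .$$
For fixed $T$ we have $m_T(\mathcal S^i)\to0$ by (A.1). Summing over $i$ proves the claim. ∎

## C Limit theorems for weighted sums

**Lemma C.1.** *Let $(U_j,U_j')_{j\in\mathbb Z^p}$ be i.i.d. Let $R_{0,m}$, $m\in\mathbb Z^p$, be functions of this field such that $R^*=\sum_m|R_{0,m}|$ is square integrable. Let $R_{j,j+m}$ be the shift of $R_{0,m}$ by $j$, and put $R_j=\sum_kR_{j,k}$. For $f\in L^2$ write $b_k=b_k(f)$ and $X_j=\sum_kb_kR_{j,k}$. Then*

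*(a) $\sum_j\mathbb EX_j^2\le\|f\|^2\,\mathbb E(R^*)^2$;*

*(b) $\sum_j\mathbb E(X_j-b_jR_j)^2\to0$ as $T\to\infty$;*

*(c) both $\sum_jb_j^2R_j^2$ and $\sum_jX_j^2$ converge to $\|f\|^2\,\mathbb ER_0^2$ in mean.*

*Proof.* (a) By stationarity the sum equals $\mathbb E\sum_j(\sum_mb_{j+m}R_{0,m})^2$. Apply Minkowski's inequality in $\ell^2(\mathbb Z^p)$ and (1.1).

(b) In the same way, the sum is at most
$$\mathbb E\Big(\sum_m|R_{0,m}|\,\|f(\cdot+m/T)-f\|_{L^2(\mathbb R^p)}\Big)^2 .$$
Each norm is at most $2\|f\|$ and tends to zero, so dominated convergence applies.

(c) The sum $\sum_jb_j^2$ is the squared norm of the pixelwise average of $f$, so it tends to $\|f\|^2$. By (1.1), $\max_jb_j^2\to0$.

Approximate $R_0^2$ within $\eta$ in mean by a bounded function of finitely many coordinates. This changes $\sum_jb_j^2R_j^2$ and its proposed limit by at most $\eta\|f\|^2$ in mean. The shifts of the approximating function are $M$-dependent for some $M$. Their weighted sum thus has variance $O(\sum_jb_j^4)=o(1)$. This proves the first convergence. The second follows from it by (a), (b) and the Cauchy–Schwarz inequality. ∎

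**Lemma C.2.** *Under Assumption 1.1 or Assumption 1.2, the finite-dimensional distributions of $Z_T$ converge to those of $\sigma W$.*

*Proof.* By linearity and the Cramér–Wold device, it suffices to consider one $f\in L^2$.

*Under Assumption 1.1.* Take $R_{j,k}=d_j(\epsilon_k)$. By (B.1), $R^*\le\mathbb E[\sum_kI_{0,k}\mid U]$, which is square integrable. Lemma B.1 and stationarity give
$$\sigma^2=\sum_k\sum_j\mathbb E\,d_0(\epsilon_{-j})d_0(\epsilon_{k-j})=\mathbb ER_0^2,$$
with absolute convergence.

We have $Z_T(f)=\sum_jX_j$, and both $X_j$ and $R_j$ lie in the range of $d_j$. By orthogonality and Lemma C.1(b), $Z_T(f)-\sum_jb_jR_j\to0$ in mean square.

The finitely many nonzero $b_jR_j$ are martingale differences in lexicographic order. They satisfy Lindeberg's condition, because $\max_j|b_j|\to0$ and the $R_j$ are identically distributed. Their sum of squares tends to $\sigma^2\|f\|^2$ in mean, by Lemma C.1(c). For martingale differences these two properties imply convergence to $\mathcal N(0,\sigma^2\|f\|^2)$ (McLeish (1974), Theorem 2.3).

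*Under Assumption 1.2.* We use the theorem of Newman (1980). It states that the sums over the blocks $ni+\{1,\dots,n\}^p$, $i\in\mathbb Z^p$, divided by $n^{p/2}$, converge jointly to independent $\mathcal N(0,\sigma^2)$ variables as $n\to\infty$.

Let $f$ be constant on the cubes of the grid of mesh $1/q$. Replace these cubes by those of mesh $\lfloor T/q\rfloor/T$, which are unions of pixels. By (B.3), this changes $Z_T(f)$ by $o(1)$ in mean square. Newman's theorem with $n=\lfloor T/q\rfloor$ then gives the claim for $f$. Such functions are dense in $L^2$, and (B.3) extends the claim to all $f$. ∎

**Lemma C.3.** *Let Assumption 1.1 or Assumption 1.2 hold. Suppose that*

*(i) $\delta^2\log N(\delta,\mathcal F)\to0$ as $\delta\to0$;*

*(ii) for every $\eta>0$, $\mathcal F$ is a finite union of classes $\mathcal S$ with $m_T(\mathcal S)\le\eta$ and $m_T^-(\mathcal S)\le\eta$ for all $T$.*

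*Then the uniform CLT holds on $\mathcal F$.*

*Proof.* Fix $\eta$, and let $n_\eta$ be the number of classes in (ii). Intersect them with $N(\delta,\mathcal F)$ brackets of size at most $\delta$ that cover $\mathcal F$. This gives a partition into $N\le n_\eta N(\delta,\mathcal F)$ nonempty classes $\mathcal S_a\subset[l_a,u_a]$, which does not depend on $T$. Put $g_a=u_a-l_a$ and $F_a=\sup_{f\in\mathcal S_a}Z_T(f-l_a)$, so that $\mathbb EF_a\le\eta$. We claim that
$$\limsup_{T\to\infty}\mathbb E\max_a(F_a-\mathbb EF_a)\le K\delta\big(1+\sqrt{2\log N}\big), \tag{C.1}$$
where $K=\Lambda$ under Assumption 1.1 and $K=\sigma$ under Assumption 1.2.

Under Assumption 1.1, Lemma C.1(c) with $R_{j,k}=I_{j,k}$ shows that $V_T(g_a)\to\Lambda^2\|g_a\|^2$ in mean. Since $N$ is fixed, $\limsup_T\mathbb E\max_aV_T(g_a)\le\Lambda^2\delta^2$. Now (C.1) follows from (B.2) and Lemma B.2(a).

Under Assumption 1.2 we may assume $\sigma>0$, since otherwise the field vanishes. For $t\ge0$, Lemma B.2(b) gives
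$$\mathbb E\max_a(F_a-\mathbb EF_a)\le t+\sum_a\mathbb E(Z_T(g_a)-t)_+ .$$
By Lemma C.2 and the uniform integrability provided by (B.3), each summand converges to
$$\mathbb E(\sigma W(g_a)-t)_+\le\sigma\delta\exp\big(-t^2/(2\sigma^2\delta^2)\big).$$
The choice $t=\sigma\delta\sqrt{2\log N}$ proves (C.1).

Applying (C.1) to $\epsilon$ and to $-\epsilon$, we obtain
$$\limsup_{T\to\infty}\mathbb E\max_a\sup_{f,f'\in\mathcal S_a}|Z_T(f)-Z_T(f')|\le2\eta+2K\delta\Big(1+\sqrt{2\log(n_\eta N(\delta,\mathcal F))}\Big).$$
By (i), the right side is at most $3\eta$ for small $\delta$.

Thus there are finite partitions on which the oscillation of $Z_T$ is asymptotically arbitrarily small in probability. Together with the convergence of the finite-dimensional distributions, this implies weak convergence in $\ell^\infty(\mathcal F)$ to a tight limit (van der Vaart and Wellner (1996), Theorems 1.5.4 and 1.5.6). ∎

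## D Covering properties of convex sets

**Lemma D.1.** *For every $\eta>0$ there are sets $E_1,\dots,E_{N_\eta}$ and, for each $a$, finitely many nondegenerate closed rectangles $P_{a,i}$ with $\sum_i\lambda(P_{a,i})^{1/2}\le\eta$, such that every compact convex $C\subset[0,1]^2$ satisfies $C\triangle E_a\subset\bigcup_iP_{a,i}$ for some $a$.*

*Proof.* The empty set is handled by including it among the $E_a$. Fix a nonempty compact convex $E\subset[0,1]^2$. We first cover $\partial E$ by the interiors of finitely many rectangles $P_i$ with $\sum_i\lambda(P_i)^{1/2}\le\eta$.

If $E$ is a point or a segment, one thin rectangle suffices. Otherwise $\partial E$ is a closed convex curve of length at most $4$. Cut it at $n$ points equally spaced in arc length, and at $n$ support points with equally spaced outer normals. This leaves at most $2n$ arcs. Each has length at most $4/n$, and along it the tangent turns by at most $2\pi/n$. Each arc therefore lies in the interior of a rectangle with sides $O(n^{-1})$ and $O(n^{-2})$. The square roots of the areas sum to $O(n^{-1/2})$, which is at most $\eta$ for large $n$.

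By compactness, these rectangles contain the $\rho$-fattening of $\partial E$ for some $\rho>0$. Let $C$ be compact and convex, at Hausdorff distance less than $\rho$ from $E$.

A point of $C\setminus E$ lies within $\rho$ of $E$, hence of $\partial E$. Now let $x\in E\setminus C$, and separate $x$ from $C$ by a line with unit normal $v$ pointing away from $C$. Then $x+\rho v$ has distance at least $\rho$ from $C$, so it is not in $E$. Hence $x$ also lies within $\rho$ of $\partial E$. Thus $C\triangle E\subset\bigcup_iP_i$.

By Blaschke's selection theorem, the nonempty compact convex subsets of $[0,1]^2$ form a compact space in the Hausdorff metric. Finitely many of these neighborhoods therefore cover it. ∎
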